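\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage{enumitem}
\usepackage[ruled,noend,linesnumbered]{algorithm2e}
\usepackage[colorlinks]{hyperref}
\usepackage[capitalize]{cleveref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\ed}{\mathsf{ed}}
\newcommand{\per}{\mathsf{per}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\CS}{\textsc{Center String}}
\newcommand{\la}{\mathtt{a}}
\newcommand{\lx}{\mathtt{x}}
\newcommand{\ly}{\mathtt{y}}
\setlist{nosep,topsep=1ex}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
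\SetKwProg{Fn}{}{:}{}
\SetKwFunction{Search}{Search}

\title{Center String Is Fixed-Parameter Tractable in the Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $m$ strings of total size $N$ and a radius $d$, the \CS{} problem asks for a string within edit distance $d$ of every input string.
Its Hamming counterpart has been known for more than twenty years to be solvable in $d^{\Oh(d)}N$ time.
For edit distance, the known fixed-parameter algorithms either take the number of strings as a second parameter or restrict the strings or the edit operations.

In this paper, we show that the radius alone suffices.
We give a deterministic algorithm that solves \CS{} in $\Oh(N)+d^{\Oh(d)}m$ time, however large the alphabet.
The dependence on $d$ is optimal under the Exponential Time Hypothesis, already for binary strings, whereas the binary Hamming problem takes only single-exponential time.
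The algorithm extends to weighted edit distances that satisfy the triangle inequality, at the price of a factor $|\Sigma|^d$, and we prove W[1]-hardness if either the triangle inequality or the bound on the alphabet is dropped.
We also obtain a fixed-parameter algorithm for $k$-center clustering with outliers and a Helly-type theorem for edit-distance balls.
Our starting point is the treatment of synchronized periodic and aperiodic fragments in the edit-distance kernel of Das, Gilbert, Hajiaghayi, Kociumaka, and Saha, which we apply to a string that is not yet known.
\end{abstract}

\section{Introduction}

Recovering one representative from many noisy copies of a string is a basic task in sequence analysis.
In its min-max form, we are given strings $S_1,\ldots,S_m$ and a radius $d$, and we seek a string at distance at most $d$ from each of them.
The problem is called \textsc{Closest String} for the Hamming distance and \CS{} for the edit distance.
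Both are NP-hard~\cite{FL97,NR05}.
When the copies are accurate, $d$ is small even though the strings may be long and numerous, so the radius is the natural parameter.

For the Hamming distance, this parameterization is well understood.
Gramm, Niedermeier, and Rossmanith~\cite{GNR03} gave a $d^{\Oh(d)}N$-time algorithm, which became a textbook example of a bounded search tree~\cite{Book}.
For the edit distance, one can try all strings within distance $d$ of $S_1$ in $N^{\Oh(d)}$ time, and Maji and Izumi~\cite{MI15} gave an algorithm that is fixed-parameter tractable (FPT) in $d+m$.
To the best of our knowledge, it has remained open whether \CS{} can be solved in $f(d)N^{\Oh(1)}$ time for any function $f$, even on binary strings.

The obstacle is periodicity.
A mismatch has a position, so a search tree can branch on it.
An insertion into a periodic fragment can be made in many equivalent places, and a center may perform one half of such a change at any of them.
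In this paper, we prove that these positions need not be guessed until some input string singles one out.
This yields an FPT algorithm whose dependence on $d$ is optimal up to the constant in the exponent.

\subsection{Related Work}

\paragraph{Closest String:}
After~\cite{GNR03}, Ma and Sun~\cite{MS09} obtained the running time $2^{\Oh(d\log|\Sigma|)}N^{\Oh(1)}$ over an alphabet $\Sigma$.
Lokshtanov, Marx, and Saurabh~\cite{LMS18} showed that the exponents $d\log d$ and $d\log|\Sigma|$ are optimal under the Exponential Time Hypothesis (ETH).
For binary strings, Fischer and Habib~\cite{FH26} recently reached the conditionally optimal bound $4^dN^{\Oh(1)}$.
Boucher and Ma~\cite{BM11} studied a variant with outliers.

\paragraph{Center String:}
Nicolas and Rivals~\cite{NR05} proved that the problem is NP-hard and W[1]-hard in $m$, even for binary strings, and Hoppenworth, Bentley, Gibney, and Thankachan~\cite{HBGT20} gave fine-grained lower bounds for fixed $m$.
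The algorithm of~\cite{MI15} takes $d^{\Oh(m)}N^{\Oh(1)}$ time.
See~\cite{BHKN14,BW19} for surveys of parameterized string problems.
Tractability in the radius alone is known for three related problems.
Bulteau, Jones, Niedermeier, and Tantau~\cite{BJNT22} proved it when the center must be a common subsequence of the inputs.
Gabory, Bulteau, Fici, and Verbeek~\cite{GBFV25} proved it for substitutions and adjacent swaps.
Bai, Fomin, Golovach, More, and Wietheger~\cite{BFGMW26} proved it for permutations under the Ulam metric; their algorithm finds $k$ centers in $2^{\Oh(d^2k(d+k))}N^{1+o(1)}$ time.
None of the three settings allows both insertions and deletions in strings with repeated letters.

\paragraph{Bounded Edit Distance:}
Whether two strings of length $n$ are at edit distance at most $d$ can be tested in $\Oh(n+d^2)$ time~\cite{Myers86,LV88}.
Das, Gilbert, Hajiaghayi, Kociumaka, and Saha~\cite{DGHKS23} obtained $\Oh(n+d^5)$ time for weighted edit distance, later improved by Cassis, Kociumaka, and Wellnitz~\cite{CKW23}.
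The algorithm of~\cite{DGHKS23} shrinks both strings to length $\Oh(d^4)$.
It does so by examining a fragment that occurs at nearly the same position in both of them.
If the fragment is aperiodic, every cheap alignment must join its two occurrences.
If it is a high power of a short string, the exponent can be changed without affecting the distance.
This dichotomy, which has precursors in approximate pattern matching~\cite{CH02}, is the idea we build on.

\subsection{Our Contribution}

We write $N=\sum_i(|S_i|+1)$, and we assume that letters are integers bounded by $N^{\Oh(1)}$.
All our algorithms are deterministic.
In running times, $d$ stands for $\max(d,2)$.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
Given strings $S_1,\ldots,S_m$ and an integer $d\ge 1$, one can find a string within edit distance $d$ of every $S_i$, or report that none exists, in $\Oh(N)+d^{\Oh(d)}m$ time.
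\end{restatable}

For the Hamming distance, a constant alphabet permits single-exponential time.
For the edit distance it does not.

\begin{restatable}{theorem}{thmeth}\label{thm:eth}
Unless ETH fails, \CS{} has no $2^{o(d\log d)}N^{\Oh(1)}$-time algorithm, even over the alphabet $\{0,1\}$.
\end{restatable}

Next, we allow weights.
A \emph{weight function} $w:(\Sigma\cup\{\eps\})^2\to[0,\infty]$ satisfies $w(a,a)=0$ and $w(a,b)\ge1$ for $a\ne b$.
Deleting $a$ costs $w(a,\eps)$, inserting $b$ costs $w(\eps,b)$, and changing $a$ to $b$ costs $w(a,b)$.
We denote the resulting distance by $\ed^w$.
The function $w$ is a \emph{quasimetric} if it obeys the triangle inequality.
It is \emph{uniform} if the cost of an edit depends only on whether it is a deletion, an insertion, or a substitution.

\begin{restatable}{theorem}{thmweighted}\label{thm:weighted}
Given strings $S_1,\ldots,S_m$, an integer $d\ge1$, radii $d_1,\ldots,d_m\in[0,d]$, and a weight function $w$, one can find a string $C$ with $\ed^w(C,S_i)\le d_i$ for all $i$, or report that none exists, in $d^{\Oh(d)}N$ time if $w$ is uniform, and in $|\Sigma|^d d^{\Oh(d)}N$ time if $w$ is a quasimetric.
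\end{restatable}

The uniform case includes the insertion--deletion distance.
It also includes \textsc{Shortest Common Supersequence} parameterized by the largest number of letters added to an input string: for target length $\ell$, allow only unit-cost deletions and set $d_i=\ell-|S_i|$.
For general weights, tractability needs both the triangle inequality and a small alphabet.

\begin{restatable}{theorem}{thmhard}\label{thm:hard}
Deciding whether some string $C$ satisfies $\ed^w(C,S_i)\le d$ for all $i$ is W[1]-hard in $d$
\begin{enumerate}[label=(\alph*)]
\item if the alphabet and a symmetric quasimetric $w$ are part of the input, and
\item for one fixed weight function $w$ on four letters, which violates the triangle inequality.
\end{enumerate}
\end{restatable}

Finally, our search tree has two further consequences, which we state for unit costs.
The second is an edit-distance analog of a theorem of Alon, Jin, and Sudakov~\cite{AJS24}, who proved that Hamming balls of radius $d$ have Helly number $2^{d+1}$.

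\begin{restatable}{theorem}{thmcluster}\label{thm:cluster}
Given strings $S_1,\ldots,S_m$ and integers $d,k\ge1$ and $z\ge0$, one can decide in $2^z(kd)^{\Oh(kd)}N$ time whether there are $k$ strings such that all but at most $z$ input strings are within edit distance $d$ of one of them.
\end{restatable}

\begin{restatable}{theorem}{thmhelly}\label{thm:helly}
Every finite family of edit-distance balls of radius at most $d$ with empty intersection has a subfamily of $d^{\Oh(d)}$ balls with empty intersection.
The bound does not depend on the alphabet or on the lengths of the strings.
\end{restatable}

\subsection{Overview}

The algorithm of~\cite{GNR03} keeps a candidate string and looks for an input string that is too far from it.
Among any $d+1$ positions where the two differ, there is one at which copying the letter of the input string brings the candidate closer to the center.
For edit distance, consider $(01)^n$ and $(01)^{n+1}$.
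Deleting any one letter of the longer string gives a string at distance $1$ from both.
These $2n+2$ strings are distinct, and further input strings may rule out all but one of them.
So a far input string does not point to a bounded number of ways to continue.

The kernel of~\cite{DGHKS23} does not resolve this by itself.
With many input strings, the differences may be spread everywhere, and then no long fragment is shared by all of them.
We therefore apply its two arguments to one input string at a time.

\paragraph{Aperiodic Fragments}
We describe the unknown center $C$ by at most $d$ edits of $X=S_1$, and each input string $S$ by at most $2d$ edits of $X$.
We cut $X$ greedily into \emph{blocks} with period at most $4d$.
The concatenation of two consecutive blocks has no such period.
As in~\cite[Lemma~2.11]{DGHKS23}, it follows that any $2d+2$ consecutive unedited blocks force an optimal alignment of $C$ and $S$ to join two copies of the same position of $X$.
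Hence, edits of $C$ that are many blocks away from all the other edits can be undone without increasing the distance to $S$ (\cref{lem:discard}).

\paragraph{Periodic Fragments}
A block can be very long, so it is not enough to know which block contains an edit.
Our main step (\cref{lem:slide}) shows that edits of $C$ that are far from the edits of $S$ can be slid along their block, by multiples of the period, without increasing the distance to $S$.
As in~\cite[Lemma~2.9]{DGHKS23}, each group of such edits is aligned to an exact power of the period.
Replacing the groups by these powers gives a string that no longer depends on where the groups were, and the triangle inequality through this string finishes the proof.
The new positions are allowed to be close to edits of $S$.
This matters, because one placement must serve all input strings at once.

\paragraph{Search Tree}
We first guess the types of the edits of $C$ and the gaps between them, with long gaps reduced modulo the period.
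This is periodicity reduction applied to the unknown string, and it leaves $d^{\Oh(d)}$ possibilities.
We then learn the block, the position, and the letter of each edit on demand.
The candidate omits edits whose block is unknown, slides edits whose position is unknown to the left, and uses a placeholder for unknown letters.
If some input string is too far from the candidate, one of these three simplifications was harmful.
This reveals one missing value up to $\Oh(d^4)$ choices (\cref{lem:progress}).
At most $3d$ values are missing, which gives \cref{thm:main}.

\section{Center String}\label{sec:center}

\subsection{Preliminaries}

Positions in a string are numbered from $0$, and $X[i\dd j)$ is the fragment $X[i]\cdots X[j-1]$.
An integer $p\ge1$ is a \emph{period} of $R$ if $R[i]=R[i+p]$ for all $i\in[0\dd|R|-p)$.
In particular, every $p\ge|R|$ is a period.
The smallest period is $\per(R)$.
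A period of a string is a period of all its fragments.
If $R$ occurs in a string at positions $s\ne s'$, then $|s-s'|$ is a period of $R$.
If $q=\per(R)$, then each length-$q$ fragment of $R$ is primitive, so all its occurrences in $R$ start at positions congruent modulo $q$.

An \emph{alignment} of $C$ onto $S$ is a lattice path $\M$ from $(0,0)$ to $(|C|,|S|)$.
From $(x,y)$, it may step to $(x+1,y)$ at cost $w(C[x],\eps)$, to $(x,y+1)$ at cost $w(\eps,S[y])$, or to $(x+1,y+1)$ at cost $w(C[x],S[y])$.
Steps of cost zero are \emph{matches}.
The minimum cost of an alignment is $\ed^w(C,S)$.
We omit $w$ for unit costs, and we note that $\ed\le\ed^w$.
A fragment of $C$ is \emph{matched perfectly} if its letters are consumed by consecutive matches.

\begin{fact}\label{fct:basic}
Let $\M$ be an alignment of $C$ onto $S$ of cost $\gamma\le d$.
\begin{enumerate}[label=(\alph*)]
\item\label{it:width} Every $(x,y)\in\M$ satisfies $|x-y|\le d$.
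\item\label{it:match} Among any $d+1$ disjoint non-empty fragments of $C$, one is matched perfectly.
\item\label{it:splice} Suppose that edge-disjoint subpaths of $\M$ align fragments $W_i$ of $C$ onto fragments $T_i$ of $S$ at costs $\gamma_i$.
If $Z$ is obtained from $C$ by replacing each $W_i$ with $T_i$, then $\ed^w(Z,S)\le\gamma-\sum_i\gamma_i$.
\end{enumerate}
\end{fact}
\begin{proof}
At most $d$ steps are not matches.
Each of them changes $x-y$ by at most one and spoils at most one of the disjoint fragments.
For~\ref{it:splice}, replace the subpaths with matches.
\end{proof}

\begin{fact}[{\cite[Fact~2.5]{DGHKS23}}]\label{fct:tri}
If $w$ is a quasimetric, then $\ed^w(U,W)\le\ed^w(U,V)+\ed^w(V,W)$ for all strings $U,V,W$.
\end{fact}

If $w$ is uniform, we may cap the cost of a substitution by the cost of a deletion plus an insertion.
This does not change $\ed^w$, and it makes $w$ a quasimetric.
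For the rest of this section, we fix a quasimetric $w$ and an integer $d\ge1$.

A \emph{longest common extension} (LCE) query asks for the length of the longest common prefix of two given suffixes.

\begin{theorem}[\cite{LV88,FFM00}]\label{thm:lv}
A collection of strings can be preprocessed in linear time so that LCE queries take $\Oh(1)$ time.
With $\Oh(t^2)$ LCE queries and $\Oh(t^2)$ further time, one can test whether $\ed(U,V)\le t$ and, if so, list the edits of an optimal alignment.
\end{theorem}

\subsection{Edit Scripts and Blocks}

Fix a \emph{reference string} $X$ of length $n$.
An \emph{edit} is a triple $(p,\lambda,c)$ with $\lambda\in\{0,1\}$, $p\in[0\dd n-\lambda]$, and $c\in\Sigma\cup\{\eps\}$.
It replaces $X[p\dd p+\lambda)$ with $c$, and we call $p$ its \emph{position}.
A \emph{script} is a sequence $E=(p_j,\lambda_j,c_j)_{j=1}^t$ of edits with $p_j+\lambda_j\le p_{j+1}$ for $j<t$.
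It produces the string
\[E(X)=X[0\dd p_1)\cdot c_1\cdot X[p_1+\lambda_1\dd p_2)\cdot c_2\cdots c_t\cdot X[p_t+\lambda_t\dd n).\]
We have $\ed(X,Y)\le t$ if and only if $Y=E(X)$ for a script $E$ with $|E|\le t$.
Every subsequence of a script is a script.

For $z\in[0\dd n]$, let
\[z^E=z+\sum_{j:\,p_j<z}(|c_j|-\lambda_j).\]
Then $|z^E-z|\le|E|$, and $E(X)[x^E\dd y^E)$ arises from $X[x\dd y)$ by the edits with positions in $[x\dd y)$.
An interval is \emph{$E$-free} if it contains no position of an edit of $E$.
If $[x\dd y)$ is $E$-free, then $E(X)[x^E\dd y^E)=X[x\dd y)$, and $z^E-z$ is the same for all $z\in[x\dd y]$.

\begin{definition}
For scripts $E,F$, let $\dist_F(E)=\ed^w(E(X),F(X))$.
The pair $(E,F)$ is \emph{admissible} if $|E|\le d$, $|F|\le2d$, and $\dist_F(E)\le d$.
\end{definition}

If $\M$ is an optimal alignment of $E(X)$ onto $F(X)$ for an admissible pair, \cref{fct:basic}\ref{it:width} gives
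\begin{equation}\label{eq:sync}
(z^E,s)\in\M\quad\Longrightarrow\quad|s-z^F|\le|s-z^E|+|z^E-z|+|z-z^F|\le4d.
\end{equation}
Accordingly, we call a string $R$ \emph{rigid} if $\per(R)>4d$.

Let $b_0=0$.
While $b_i<n$, let $b_{i+1}\le n$ be the largest integer such that $X[b_i\dd b_{i+1})$ is not rigid.
The process ends with $b_r=n$ for some $r$, and we put $b_{r+1}=n$.
For $i\in[0\dd r]$, \emph{block $i$} is the fragment $X[b_i\dd b_{i+1})$, and $q_i\le4d$ is its smallest period.
Only block $r$ is empty.
We set $\beta(p)=i$ for $p\in[b_i\dd b_{i+1})$, and $\beta(n)=r$.

\begin{fact}\label{fct:blocks}
The blocks and their periods can be computed in $\Oh(n+1)$ time.
Each block contains at most $4d$ distinct letters.
For $i\le r-2$, block $i$ has length at least $4d$, and $X[b_i\dd b_{i+2})$ is rigid.
\end{fact}
\begin{proof}
Starting at $b_i$, the Knuth--Morris--Pratt failure function gives the smallest periods of successive prefixes in time linear in the number of letters read.
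We stop at the first rigid prefix.
For $i\le r-2$, the fragment $X[b_i\dd b_{i+1}+1)$ is rigid by maximality.
So it is longer than $4d$, and every string containing it is rigid.
\end{proof}

We use three constants throughout:
\[D=2d+2,\qquad h=4d(d+2),\qquad L=3h.\]

\subsection{Combinatorial Foundations}

We prove that three ways of simplifying a script $E$ do not increase $\dist_F(E)$.
None of them adds edits, so each keeps the pair admissible and they can be applied one after another.
In this subsection, $C=E(X)$, $S=F(X)$, and $\M$ is an optimal alignment of $C$ onto $S$.
The first lemma restates the argument of~\cite[Claim~2.12]{DGHKS23} for scripts.

\begin{lemma}\label{lem:anchor}
Let $(E,F)$ be admissible.
If $[x\dd y)$ is $E$-free and $F$-free and $X[x\dd y)$ contains $d+1$ disjoint rigid fragments, then $(z^E,z^F)\in\M$ for some $z\in[x\dd y]$.
\end{lemma}
\begin{proof}
The rigid fragments have disjoint copies in $C$.
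By \cref{fct:basic}\ref{it:match}, the copy of one of them, $R=X[z\dd z+|R|)$, is matched perfectly to some $S[s\dd s+|R|)$.
Thus $(z^E,s)\in\M$, and $R$ occurs in $S$ both at $s$ and at $z^F$.
If $s\ne z^F$, then~\eqref{eq:sync} shows that $R$ has a period at most $4d$, a contradiction.
\end{proof}

\begin{lemma}[Discarding]\label{lem:discard}
Let $(E,F)$ be admissible and let $E'$ be a subsequence of $E$.
Call the edits of $E'$ and $F$ \emph{fixed}, and the other edits of $E$ \emph{loose}.
If $|\beta(p)-\beta(p')|>D$ whenever $p$ is the position of a loose edit and $p'$ is the position of a fixed edit, then $\dist_F(E')\le\dist_F(E)$.
\end{lemma}
\begin{proof}
We use induction on the number of loose edits.
Take a maximal interval of $[0\dd n]$ that contains a loose edit and no fixed edit.
Let $G$ consist of the loose edits in it, and let $u$ and $v$ be their smallest and largest positions.

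Suppose that there is a fixed edit to the left of $u$.
Then blocks $\beta(u)-D,\ldots,\beta(u)-1$ exist and are non-empty.
They contain no fixed edit by assumption, and no loose edit by the choice of $u$.
By \cref{fct:blocks}, they contain $d+1$ disjoint rigid fragments.
\cref{lem:anchor} therefore gives a position $x\le u$, not to the left of these blocks, with $(x^E,x^F)\in\M$.
If there is no fixed edit to the left of $u$, we take $x=0$.

Similarly, if there is a fixed edit to the right of $v$, then blocks $\beta(v)+1,\ldots,\beta(v)+D$ are non-empty and contain no edit.
They give a position $y>v$ with $(y^E,y^F)\in\M$.
If there is no such fixed edit, we take $y=n$ and use the endpoint $(|C|,|S|)$ of $\M$ instead.

Between the two chosen points, $\M$ aligns the result of applying $G$ to $X[x\dd y)$ onto an unedited copy of $X[x\dd y)$ in $S$.
Replacing the former with the latter turns $C$ into $(E\setminus G)(X)$.
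By \cref{fct:basic}\ref{it:splice}, we get $\dist_F(E\setminus G)\le\dist_F(E)$, and the inductive hypothesis applies to $E\setminus G$.
\end{proof}

Let $\Gamma_i(F)$ be the set of letters that are written by an edit of $F$ or occur in a block with index in $[i-2\dd i+2]$.
If $|F|\le2d$, then $|\Gamma_i(F)|\le22d$.

\begin{lemma}[Relabeling]\label{lem:letter}
Let $w$ be uniform, let $(E,F)$ be admissible, and let $(p,\lambda,c)$ be an edit of $E$ with $c\in\Sigma\setminus\Gamma_{\beta(p)}(F)$.
Changing $c$ to any other letter does not increase $\dist_F(E)$.
\end{lemma}
\begin{proof}
The edit writes $c$ at an index of $C$ within distance $d$ of $p$.
Suppose that $\M$ matches this letter to $S[s]$, so that $|s-p|\le2d$.
Since $F$ does not write $c$, the letter $S[s]$ is a copy of some $X[z]$ with $|z-s|\le2d$.
Hence $|z-p|\le4d$.
If $|\beta(z)-\beta(p)|\ge3$, a whole block with index at most $r-2$ would separate $z$ from $p$, and \cref{fct:blocks} would give $|z-p|>4d$.
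So $|\beta(z)-\beta(p)|\le2$ and $c\in\Gamma_{\beta(p)}(F)$, a contradiction.
Thus $\M$ deletes or substitutes this letter.
As $w$ is uniform, that step costs no more after the change.
\end{proof}

\begin{lemma}[Sliding]\label{lem:slide}
Let $(E,F)$ be admissible, and let $X[\alpha\dd\omega)$ lie within a block with smallest period $q$.
Let $u_1\le\cdots\le u_\nu$ be the positions of all the edits of $E$ in $[\alpha\dd\omega)$, and let $E'$ be a script obtained from $E$ by changing them to $u'_1\le\cdots\le u'_\nu$.
Suppose that
\begin{enumerate}[label=(\roman*)]
\item\label{it:in} $u_j,u'_j\in[\alpha+2h\dd\omega-2h]$ and $u'_j\equiv u_j\pmod q$ for every $j$;
\item\label{it:gap} for every $j<\nu$, the gaps $u_{j+1}-u_j$ and $u'_{j+1}-u'_j$ are equal or are both at least $L$;
\item\label{it:far} every $u_j$ is at distance at least $L$ from the position of every edit of $F$.
\end{enumerate}
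Then $\dist_F(E')\le\dist_F(E)$.
\end{lemma}
\begin{proof}
We may assume that $\nu\ge1$.
Let $Q=X[\alpha\dd\alpha+q)$.
A \emph{grid position} is a position in $[\alpha\dd\omega]$ congruent to $\alpha$ modulo $q$.
Within $X[\alpha\dd\omega)$, the string $Q$ occurs only at grid positions, and the fragment between any two grid positions is a power of $Q$.

Split the $\nu$ edits into \emph{bursts} by cutting at every gap $u_{j+1}-u_j\ge L$.
By~\ref{it:in} and~\ref{it:gap}, all edits of a burst move by the same multiple of $q$.
Moreover, distinct bursts are at least $L$ apart both in $E$ and in $E'$.

\begin{claim}\label{clm:burst}
For a burst with first position $u$ and last position $v$, there are grid positions $x\in[u-h\dd u)$ and $y\in(v\dd v+h]$ such that a subpath of $\M$ aligns $C[x^E\dd y^E)$ onto a power of $Q$.
\end{claim}
\begin{proof}
The intervals $[u-h\dd u)$ and $(v\dd v+h]$ are $E$-free.
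Since $h\ge(d+2)q$, each of them contains $d+1$ disjoint occurrences of $Q$ at grid positions.
On each side, $\M$ perfectly matches the copy in $C$ of one of these occurrences.
Let the two occurrences be $X[x\dd x+q)$ and $X[y\dd y+q)$, and let their copies be matched to $S[s\dd s+q)$ and $S[s'\dd s'+q)$.
Then $(x^E,s)$ and $(y^E,s')$ lie on $\M$, and $s<s'$.

The interval $I=[u-2h\dd v+2h)$ is contained in $[\alpha\dd\omega)$ by~\ref{it:in}.
Each of its elements is at distance less than $L$ from an edit of the burst, so $I$ is $F$-free by~\ref{it:far}.
Hence $X[I]$ appears in $S$ shifted by $\theta:=x^F-x=y^F-y$.
From~\eqref{eq:sync} and $h\ge4d+1$, we get
\[s-\theta\ge x-4d\ge u-2h\qquad\text{and}\qquad s'-\theta+q\le y+q+4d\le v+h+1+4d\le v+2h.\]
So both occurrences of $Q$ in $S$ lie in the copy of $X[I]$.
It follows that $s-\theta$ and $s'-\theta$ are grid positions, and $S[s\dd s')=X[s-\theta\dd s'-\theta)$ is a power of $Q$.
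\end{proof}

Number the bursts $1,\ldots,\kappa$ from left to right.
For burst $i$, let $[x_i\dd y_i)$ be the window given by \cref{clm:burst}.
Let $W_i=C[x_i^E\dd y_i^E)$, and suppose that $\M$ aligns $W_i$ onto $Q^{f_i}$ at cost $\gamma_i$.
As $L=3h$, there is an unedited letter between any two windows, so these subpaths of $\M$ are edge-disjoint.

Now move each window together with its burst.
The moved windows are disjoint, come in the same order, and begin and end at grid positions.
The contents of a window in $X$ do not change, so applying the moved burst to the moved window again gives $W_i$.
Therefore, $C$ and $C'=E'(X)$ can be written as
\begin{align*}
C&=C_L\cdot Q^{e_0}W_1Q^{e_1}\cdots W_\kappa Q^{e_\kappa}\cdot C_R,\\
C'&=C_L\cdot Q^{e'_0}W_1Q^{e'_1}\cdots W_\kappa Q^{e'_\kappa}\cdot C_R,
\end{align*}
where $C_L$ comes from the part of $X$ before $\alpha$, and $C_R$ from the part starting at the last grid position.
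The windows have the same total length in both cases, so $\sum_ie_i=\sum_ie'_i$.

Consequently, replacing each $W_i$ with $Q^{f_i}$ turns $C$ and $C'$ into the \emph{same} string
\[Z=C_L\cdot Q^{\sum_ie_i+\sum_if_i}\cdot C_R.\]
Since $Z$ arises from $C$, \cref{fct:basic}\ref{it:splice} gives $\ed^w(Z,S)\le\dist_F(E)-\sum_i\gamma_i$.
Since $Z$ arises from $C'$, we have $\ed^w(C',Z)\le\sum_i\ed^w(W_i,Q^{f_i})\le\sum_i\gamma_i$.
By \cref{fct:tri}, we conclude that $\ed^w(C',S)\le\dist_F(E)$.
\end{proof}

\subsection{Algorithm}

We first define the information that is guessed at the start.

\begin{definition}[Profile]
Let $E=(p_j,\lambda_j,c_j)_{j=1}^t$ be a script with $t\le d$.
Put $\pi_j=p_{j-1}$ if $j>1$ and $\beta(p_{j-1})=\beta(p_j)$, and put $\pi_j=b_{\beta(p_j)}$ otherwise.
The \emph{gap} of edit $j$ is $g_j=p_j-\pi_j$, and its \emph{reduced gap} is
\[\rho_j=\begin{cases}g_j&\text{if }g_j<L,\\ L+\big((g_j-L)\bmod q_{\beta(p_j)}\big)&\text{otherwise.}\end{cases}\]
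The \emph{profile} of $E$ is the sequence $(\lambda_j,|c_j|,\rho_j)_{j=1}^t$.
\end{definition}

Observe that $\rho_j\le g_j$, that $\rho_j\equiv g_j\pmod{q_{\beta(p_j)}}$, and that $\rho_j\ge L$ whenever $g_j\ge L$.
Every profile is a sequence of at most $d$ elements of $\{0,1\}^2\times[0\dd L+4d)$.
There are $d^{\Oh(d)}$ such sequences, and we refer to all of them as profiles.

\begin{definition}[State]
A \emph{state} $\psi$ is a profile together with three optional entries for each edit $j$: a block in $[0\dd r]$, a position in $[0\dd n]$, and a letter.
Edit $j$ is \emph{located}, \emph{pinned}, or \emph{spelled} if the respective entry is present.
Only located edits may be pinned, and only edits with $|c_j|=1$ may be spelled.
The state is \emph{truthful} for a script $E$ if it has the profile of $E$ and all its present entries equal the corresponding values $\beta(p_j)$, $p_j$, and $c_j$.
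\end{definition}

If $w$ is uniform, the \emph{initial states} are the profiles with no entries.
Otherwise, they are the profiles in which all edits with $|c_j|=1$ are spelled, in every possible way, and no other entry is present.
In both cases, every script with at most $d$ edits has a truthful initial state.

\paragraph{Candidates}
Fix a placeholder letter $a_0\in\Sigma$.
Given $\psi$, we go through its located edits $j$ in increasing order and define $(p'_j,\lambda_j,c'_j)$ as follows.
If $j$ is pinned, then $p'_j$ is its position entry.
If not, let $i$ be its block entry.
We set $p'_j=p'_{j-1}+\rho_j$ if edit $j-1$ exists and is located in block $i$, and $p'_j=b_i+\rho_j$ otherwise.
We let $c'_j$ be $\eps$ if $|c_j|=0$, the letter entry if $j$ is spelled, and $a_0$ in the remaining case.
If these triples form a script, the \emph{candidate} $Y_\psi$ is the result of applying it to $X$.
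Otherwise, $Y_\psi=X$.

\paragraph{Children}
Given a script $F$ with $|F|\le2d$, an \emph{$F$-child} of $\psi$ is obtained by filling one absent entry in one of the following ways.
\begin{enumerate}[label=(R\arabic*)]
\item\label{r:loc} Locate an edit in a block whose index differs by at most $D$ from the block of a located edit or of an edit of $F$.
\item\label{r:pin} Pin an edit that is located in block $i$, at a position whose distance is less than $L$ from $b_i$, from $b_{i+1}$, from a pinned position, or from the position of an edit of $F$.
\item\label{r:spell} Spell an edit that is located in block $i$ with a letter of $\Gamma_i(F)$.
\end{enumerate}
The three rules give $\Oh(d^2D)$, $\Oh(d^2L)$, and $\Oh(d^2)$ children, respectively, which is $\Oh(d^4)$ in total.

\begin{lemma}\label{lem:progress}
Let $(E,F)$ be admissible, and let $\psi$ be a state that is truthful for $E$ and arises from an initial state by filling entries.
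If $\ed^w(Y_\psi,F(X))>\dist_F(E)$, then some $F$-child of $\psi$ is truthful for $E$.
\end{lemma}
\begin{proof}
Assume that no $F$-child is truthful.
In three phases, none of which increases $\dist_F$, we transform $E$ into the script that defines $Y_\psi$.

\emph{Discarding.}
Rule~\ref{r:loc} gives no truthful child.
Hence, each unlocated edit of $E$ is more than $D$ blocks away from all located edits and all edits of $F$.
By \cref{lem:discard}, we may remove the unlocated edits.
Note that any edit of $E$ that shares a block with a located edit is itself located.

\emph{Relabeling.}
Consider a located edit $j$ with $|c_j|=1$ that is not spelled.
Such an edit can exist only if $w$ is uniform.
Rule~\ref{r:spell} gives no truthful child, so $c_j\notin\Gamma_{\beta(p_j)}(F)$.
By \cref{lem:letter}, we may change these letters to $a_0$ one at a time.

\emph{Sliding.}
Rule~\ref{r:pin} gives no truthful child.
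Hence, every located but unpinned edit is at distance at least $L$ from both ends of its block, from all pinned positions, and from all edits of $F$.
In particular, it does not lie in the empty block $r$.

Consider a maximal range $[j_1\dd j_2]$ of consecutive located, unpinned edits that lie in a common block $i$.
Let $\ell=\pi_{j_1}$.
Let $\ell'=p_{j_2+1}$ if edit $j_2+1$ exists and lies in block $i$, and let $\ell'=b_{i+1}$ otherwise.
By maximality, each of $\ell$ and $\ell'$ is a pinned position or an end of block $i$.
So $p_{j_1}\ge\ell+L$ and $p_{j_2}\le\ell'-L$, and the edits with positions in $(\ell\dd\ell')$ are exactly those of the range.

For $j\in[j_1\dd j_2]$, we have
\[p_j=\ell+g_{j_1}+\cdots+g_j\qquad\text{and}\qquad p'_j=\ell+\rho_{j_1}+\cdots+\rho_j.\]
Since $g_{j_1}\ge L$, the properties of reduced gaps give $\ell+L\le p'_j\le p_j\le\ell'-L$ and $p'_j\equiv p_j\pmod{q_i}$.
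Each gap within the range is unchanged or is at least $L$ both before and after the change.
Thus, moving these edits to the positions $p'_j$ yields a script, and \cref{lem:slide} applies with $\alpha=\ell+1$ and $\omega=\ell'$.

The intervals $(\ell\dd\ell')$ of distinct ranges are disjoint, and each range stays inside its own interval.
We can therefore move the ranges one after another.
The final script consists of the triples $(p'_j,\lambda_j,c'_j)$, so $\ed^w(Y_\psi,F(X))\le\dist_F(E)$.
\end{proof}

\begin{algorithm}[ht]
\caption{Find a string $C$ with $\ed^w(C,S_i)\le d_i$ for all $i$, where $d_i\le d$.}\label{alg:main}
$X\gets S_1$; compute the blocks of $X$\;
\lIf{$\ed(X,S_i)>2d$ for some $i$}{report that no center exists and halt}\label{ln:far}
\lForEach{$i$}{compute a script $F_i$ with $F_i(X)=S_i$ and $|F_i|\le2d$}
\lForEach{initial state $\psi$}{\Search{$\psi$}}
Report that no center exists\;
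\BlankLine
\Fn{\Search{$\psi$}}{
\lIf{$\ed^w(Y_\psi,S_i)\le d_i$ for all $i$}{output $Y_\psi$ and halt}\label{ln:test}
Pick an index $i$ with $\ed^w(Y_\psi,S_i)>d_i$\;\label{ln:pick}
\lForEach{$F_i$-child $\psi'$ of $\psi$}{\Search{$\psi'$}}
}
\end{algorithm}

\begin{lemma}\label{lem:correct}
\cref{alg:main} is correct.
It makes $d^{\Oh(d)}$ calls to \textup{\texttt{Search}} if $w$ is uniform, and $|\Sigma|^dd^{\Oh(d)}$ calls otherwise.
\end{lemma}
\begin{proof}
Each recursive call fills one of at most $3d$ entries, and a state has $\Oh(d^4)$ children.
Multiplying $\Oh(d^4)^{3d}$ by the number of initial states gives the stated bounds.

Any output string has passed the test in Line~\ref{ln:test}.
Conversely, suppose that a center $C$ exists.
Then $\ed(C,S_i)\le d$ for all $i$, so the algorithm does not halt in Line~\ref{ln:far}.
Also, $C=E(X)$ for a script $E$ with $|E|\le d$, and every pair $(E,F_i)$ is admissible.
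Assume that no string is output.
Whenever \texttt{Search} is called on a state $\psi$ that is truthful for $E$, the index picked in Line~\ref{ln:pick} satisfies
\[\ed^w(Y_\psi,S_i)>d_i\ge\dist_{F_i}(E).\]
By \cref{lem:progress}, \texttt{Search} is then called on a truthful child of $\psi$.
Starting from a truthful initial state, we obtain an infinite chain of nested calls, which contradicts the bound on the depth.
\end{proof}

\thmmain*
\begin{proof}
We run \cref{alg:main} with unit costs and $d_i=d$.
The blocks and an LCE structure for the input strings take $\Oh(N)$ time, and the scripts $F_i$ take $\Oh(d^2m)$ time (\cref{fct:blocks,thm:lv}).
We store a candidate as a list of $\Oh(d)$ letters and fragments of $X$.
An LCE query between the candidate and $S_i$ then takes $\Oh(d)$ time, so Line~\ref{ln:test} takes $\Oh(d^3m)$ time.
The letters of a block can be read off its first period, so the children of a state can be listed in $d^{\Oh(1)}$ time.
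Only the output string is written out in full.
The bound follows from \cref{lem:correct}.
\end{proof}

\thmweighted*
\begin{proof}
We proceed in the same way, except that Line~\ref{ln:test} uses the standard dynamic program restricted to the $2d+1$ central diagonals; see~\cite[Proposition~2.16]{DGHKS23}.
This takes $\Oh(d(|S_i|+d))$ time for each $i$, and hence $\Oh(d^2N)$ time per call.
\end{proof}

\section{Clustering and the Helly Number}

\cref{lem:progress} involves only one center and one input string, so it can be applied to several centers in turn.
We combine it with the usual branching on the cluster of an uncovered string, as in~\cite{BFGMW26}, and on outliers, as in~\cite{BM11}.

\thmcluster*
\begin{proof}
A node of the search tree holds a set $O$ of at most $z$ discarded inputs and a list of at most $k$ \emph{clusters}.
A cluster consists of an input string, which serves as its reference string, and a state.
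At the root, both the set and the list are empty.
A node accepts if every input outside $O$ is within distance $d$ of the candidate of some cluster.
Otherwise, we pick an input $S$ that violates this condition and branch in all of the following ways.
\begin{enumerate}[label=(\alph*)]
\item\label{b:out} If $|O|<z$, add $S$ to $O$.
\item\label{b:new} If there are fewer than $k$ clusters, open one with reference $S$ and any initial state.
\item\label{b:old} For a cluster whose reference $X$ satisfies $\ed(X,S)\le2d$, compute a script $F$ with $F(X)=S$ and $|F|\le2d$, and replace the state of the cluster with any of its $F$-children.
\end{enumerate}
An accepting node clearly gives a solution.

Conversely, fix a solution with centers $C_1,\ldots,C_k$ and outlier set $O^*$.
Call a node \emph{good} if $O\subseteq O^*$ and its clusters can be assigned to distinct centers so that each state is truthful for a script, with at most $d$ edits, that turns the reference into the assigned center.
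The root is good.
We claim that a good node that does not accept has a good child.
If $S\in O^*$, then branch~\ref{b:out} is good.
Otherwise, $\ed(C_j,S)\le d$ for some $j$.
If no cluster is assigned to $C_j$, then a branch of type~\ref{b:new} is good.
If one is, then its reference is within distance $2d$ of $S$, and its candidate is farther from $S$ than $C_j$ is.
By \cref{lem:progress}, a branch of type~\ref{b:old} is good.

A path from the root takes at most $z$ steps of type~\ref{b:out}, at most $k$ of type~\ref{b:new}, and at most $3kd$ of type~\ref{b:old}.
So the tree is finite, and some good node accepts.
There are $2^{z+\Oh(kd)}$ possible sequences of step types, and the three types offer $1$, $d^{\Oh(d)}$, and $\Oh(kd^4)$ choices, respectively.
Hence the tree has $2^z(kd)^{\Oh(kd)}$ nodes, each processed in $(kd)^{\Oh(1)}N$ time.
\end{proof}

\thmhelly*
\begin{proof}
Let the balls have centers $S_i$ and radii $d_i\le d$, and run \cref{alg:main} with unit costs.
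If it halts in Line~\ref{ln:far}, then two of the balls are disjoint.
Otherwise, let $J$ consist of $1$ and all indices ever picked in Line~\ref{ln:pick}.
By \cref{lem:correct}, we have $|J|\le d^{\Oh(d)}$.
The proof of that lemma derives its contradiction using $\ed(C,S_i)\le d_i$ only for $i\in J$.
Hence, no string lies in all the balls indexed by $J$.
\end{proof}

\section{Lower Bounds}

\subsection{Binary Strings}

We reduce from the problem that Lokshtanov, Marx, and Saurabh used for \textsc{Closest String} over large alphabets.

\begin{theorem}[{\cite{LMS18}; see also~\cite[Chapter~14]{Book}}]\label{thm:lms}
Let $\mathcal{H}$ be a family of subsets of $[1\dd k]\times[1\dd k]$, each containing at most one element of every row $\{j\}\times[1\dd k]$.
Unless ETH fails, no algorithm decides in $2^{o(k\log k)}(k+|\mathcal{H}|)^{\Oh(1)}$ time whether one can choose one element from each row so that every set in $\mathcal{H}$ contains a chosen element.
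\end{theorem}

In their reduction, the column chosen in a row is a letter of the center.
In ours, it is the position of a single edit in a periodic fragment.

\thmeth*
\begin{proof}
We may assume that $k\ge2$ and that the sets in $\mathcal{H}$ are non-empty.
Let $d=2k-1$, $A=(01)^{2k}$, and $B=(01)^{2k+1}$.
For $p\in[0\dd3k]$, let $G_p$ be $B$ with the letter at position $p$ deleted.
Deleting positions $p$ and $p+1$ of $B$ gives $A$, so $G_p$ arises from $A$ by one insertion at position $p<|A|$.
Thus $\ed(G_p,A)=\ed(G_p,B)=1$ and $\ed(G_p,G_{p'})\le2$.
For $p<p'$, the strings $G_p$ and $G_{p'}$ differ exactly at the positions in $[p\dd p')$.

Let $R=0^{4d}1$, which is rigid, and let $Z=R^{(d+1)^2}$.
We write $\langle T_1,\ldots,T_d\rangle$ for $T_1ZT_2Z\cdots ZT_d$, and we say that $T_j$ fills \emph{slot} $j$.
The instance has radius $d$ and consists of the following strings:
\begin{itemize}
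\item $U=\langle A,\ldots,A\rangle$ and $V=\langle B,\ldots,B\rangle$;
\item for each $j\in[1\dd d]$, the string $U_j$ with $B$ in slot $j$ and $A$ in the other slots;
\item for each $H\in\mathcal{H}$, a string $S_H$. With $s=|H|$, it has $G_{3c}$ in slot $j$ for every $(j,c)\in H$, it has $G_0$ in slots $k+1,\ldots,k+s-1$, and it has $A$ in the other $d-2s+1$ slots.
\end{itemize}
The construction takes polynomial time and $d=\Oh(k)$, so it remains to prove that it is correct.

Suppose that the elements $(j,c_j)$ hit all the sets, and let
$C=\langle G_{3c_1},\ldots,G_{3c_k},G_0,\ldots,G_0\rangle$.
Comparing slot by slot shows that $C$ is within distance $d$ of $U$, $V$, and each $U_j$.
It also shows that $\ed(C,S_H)\le2(s-1)+(d-2s+1)<d$ for every $H\in\mathcal{H}$.

Conversely, let $C$ be a center.
Take $U$ as the reference string, and write $C=E(U)$ with $|E|\le d$.
Each separator $Z$ consists of $d+1$ groups equal to $R^{d+1}$, and one of them is $E$-free.
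Let $x_j$ be the starting position of such a group in the $j$th separator.
Cutting $C$ at $x_1^E,\ldots,x_{d-1}^E$ gives pieces $C_1,\ldots,C_d$.
Cutting any $\langle T_1,\ldots,T_d\rangle$ at the corresponding places of its separators gives pieces $P_jT_jP'_j$, where $P_j$ and $P'_j$ depend only on $E$.

\begin{claim}\label{clm:add}
Every input string $S=\langle T_1,\ldots,T_d\rangle$ satisfies $\sum_j\ed(C_j,P_jT_jP'_j)\le d$.
\end{claim}
\begin{proof}
We have $S=F(U)$ for a script $F$ with at most two insertions per slot and no edit in the separators.
So $(E,F)$ is admissible.
By \cref{lem:anchor}, an optimal alignment of $C$ onto $S$ passes through a point $(z_j^E,z_j^F)$ for each $j\in[1\dd d-1]$, where $z_j$ lies in the chosen group of the $j$th separator.
Cutting at these points splits $C$ and $S$ into $d$ pairs of pieces whose distances sum to at most $d$.
Moving a cut back from $z_j$ to $x_j$ removes the common suffix $U[x_j\dd z_j)$ from one pair and adds it as a common prefix to the next pair.
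Neither operation changes a unit-cost edit distance.
\end{proof}

Let $\delta_j=|C_j|-|P_jAP'_j|$.
The edit distance is at least the difference of lengths, so \cref{clm:add} for $U$ and $V$ gives $\sum_j\delta_j\le d$ and $\sum_j(2-\delta_j)\le d$.
Hence $\sum_j\delta_j=d$.
For $U_j$, the claim gives $(2-\delta_j)+(d-\delta_j)\le d$, that is, $\delta_j\ge1$.
Therefore $\delta_j=1$ for all $j$.

Strings of equal length at edit distance at most $1$ differ in at most one position, while $G_{3c}$ and $G_{3c'}$ differ in at least three positions for $c\ne c'$.
So for each row $j$, at most one column $c$ satisfies $\ed(C_j,P_jG_{3c}P'_j)\le1$.
We choose this column if it exists, and any column otherwise.
Suppose that some $H\in\mathcal{H}$, of size $s$, contains no chosen element.
In the sum of \cref{clm:add} for $S_H$, each of the $s$ slots that represent elements of $H$ contributes at least $2$.
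Each of the $d-2s+1$ slots holding $A$ contributes at least $\delta_j=1$.
The sum is then at least $d+1$, a contradiction.
\end{proof}

\subsection{Weighted Edit Distance}

\thmhard*
\begin{proof}
We reduce from \textsc{Multicolored Clique}, which is W[1]-hard in $k$~\cite{Book}.
Given a graph with vertex classes $V_1,\ldots,V_k$, the task is to choose pairwise adjacent vertices $c_j\in V_j$.
By a \emph{non-edge} we mean a non-adjacent pair $u\in V_i$, $v\in V_j$ with $i<j\le k$.
We may assume that the classes have the same size $n\ge1$ and that a non-edge exists.
Below, $[\cdot]$ is $1$ if the condition holds and $0$ otherwise.

(a) Let $d=k+1$ and $V_{k+1}=\{*\}$.
The letters are the elements of $V_1,\ldots,V_{k+1}$, a letter $\bar u$ for each vertex $u$ of the graph, and letters $f_j^1,f_j^2,f_j^3$ for each $j\le k+1$.
Insertions and deletions cost $d+1$.
A substitution between $f_j^t$ and an element of $V_j$ costs $1$.
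So does a substitution between $\bar u$ and a vertex other than $u$ in the class of $u$.
All other substitutions cost $2$.
This is a symmetric quasimetric.
The input consists of the three strings $f_1^t\cdots f_{k+1}^t$ and, for each non-edge $u\in V_i$, $v\in V_j$, the string $f_1^1\cdots f_k^1\,*$ with its $i$th letter changed to $\bar u$ and its $j$th letter changed to $\bar v$.

A center has the form $c_1\cdots c_{k+1}$ and is aligned by substitutions only.
The letter $c_j$ contributes $3$ to the sum of the distances to the first three strings if $c_j\in V_j$, and at least $4$ otherwise.
So these three distances are at most $d$ exactly when $c_j\in V_j$ for all $j$.
In that case, the distance to the string of a non-edge is $k+[c_i=u]+[c_j=v]$.
This is at most $d$ for all non-edges exactly when $c_1,\ldots,c_k$ form a clique.

(b) Let $\Sigma=\{\la,\lx,\ly,\#\}$.
Set $w(\lx,\eps)=w(\lx,\la)=w(\la,\ly)=1$ and $w(\lx,\ly)=3$, and let every other edit have infinite cost.
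Identify each class with $[0\dd n)$, and let $d=k+3$.
The input contains $(\la^{n-1}\#)^k\ly\ly\ly$ and $(\la^n\#)^k\ly\ly\ly$.
For each non-edge $u\in V_i$, $v\in V_j$, it also contains $(\la^n\#)^k\la\la\la$ with position $u$ of the $i$th run and position $v$ of the $j$th run changed to $\ly$.

No edit of finite cost involves $\#$.
So a center has the form $W_1\#\cdots\#W_{k+1}$, and its distances add up over the $k+1$ slots.
The letter $\ly$ can be neither deleted nor changed, and each slot is free of $\ly$ in some input string, so no $W_j$ contains $\ly$.
Hence, the last slot contributes at least $3$ to the distance to the first string.
For $j\le k$, we have $|W_j|\ge n$ because insertions are impossible.
Turning $W_j$ into $\la^{n-1}$ thus deletes $|W_j|-n+1\ge1$ letters, all equal to $\lx$, and every $\lx$ in $W_j$ costs $1$.
The budget $k+3$ now forces $W_j=\la^{c_j}\lx\la^{n-1-c_j}$ for some $c_j\in[0\dd n)$.

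For the string of a non-edge, the first $k$ slots then cost $k+2+[c_i=u]+[c_j=v]$.
This is at most $d$ for all non-edges only if $c_1,\ldots,c_k$ form a clique.
Conversely, a clique gives a center with these $W_1,\ldots,W_k$ and with $W_{k+1}=\la\la\la$.
\end{proof}

In part~(b), the only violated triangle inequality is $w(\lx,\ly)\le w(\lx,\la)+w(\la,\ly)$.
Lowering $w(\lx,\ly)$ from $3$ to $2$ therefore makes the problem fixed-parameter tractable by \cref{thm:weighted}.

\end{document}
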